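\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dist}{\operatorname{dist}}
\let\subset\subseteq

\title{The spanning bandwidth theorem in random graphs at the optimal density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, B\"ottcher, Ehrenm\"uller, Schnitzer and Taraz proved the following bandwidth theorem for $p\ge C(\log n/n)^{1/\Delta}$. Asymptotically almost surely, every spanning subgraph of $G(n,p)$ with minimum degree $(\frac{k-1}{k}+o(1))pn$ and many copies of $K_s$ in each neighbourhood contains every properly $k$-coloured $n$-vertex graph with maximum degree $\Delta$ and bandwidth $o(n)$ in which $Cp^{-2}$ vertices see at most $s$ colours.

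We prove this for $p\ge Cn^{-2/(\Delta+3)}$, for all $\Delta\ge3$ and $s\le\Delta$. As a function of $\Delta$, this bound is best possible up to the value of $C$. The proof combines a container theorem of Campos and Cheng with a rooted counting lemma and a blow-up lemma that avoids conflicts.
\end{abstract}

\maketitle

\section{Introduction}

Which spanning subgraphs does a large minimum degree force? For Hamilton cycles the answer is Dirac's theorem, and for a much wider class of graphs it was given by B\"ottcher, Schacht and Taraz. A graph has \emph{bandwidth} at most $b$ if its vertices can be listed so that adjacent vertices are at most $b$ places apart.

\begin{theorem}[Bandwidth Theorem~\cite{BST}]\label{thm:bst}
For all $\gamma>0$, $\Delta$ and $k$ there is $\beta>0$ such that, for large $n$, every $n$-vertex graph with minimum degree at least $(\frac{k-1}{k}+\gamma)n$ contains every $k$-colourable $n$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
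\end{theorem}

The same question can be asked for subgraphs $G$ of the random graph $\Gamma=G(n,p)$, as Lee and Sudakov~\cite{LS} did for Hamilton cycles. Allen, B\"ottcher, Ehrenm\"uller and Taraz~\cite{ABET} transferred Theorem~\ref{thm:bst} to this setting for $p\ge C(\log n/n)^{1/\Delta}$ and graphs $H$ with $Cp^{-2}$ vertices in no triangle. Some such condition is needed, since an adversary can cheaply destroy all triangles at $\Omega(p^{-2})$ vertices. Together with Schnitzer, they later showed that it can be traded for a condition on $G$. Call a vertex $v$ \emph{$(s,\gamma)$-rich} in $G$ if $N_G(v)$ contains at least $\gamma p^{\binom s2}(pn)^s$ copies of $K_s$.

\begin{theorem}[\cite{ABEST}]\label{thm:abest}
Given $\gamma>0$, $\Delta,k\ge2$ and $s\le k-1$, there are $\beta^*,C^*>0$ such that for $p\ge C^*(\log n/n)^{1/\Delta}$ the following holds a.a.s. Let $G$ be a spanning subgraph of $G(n,p)$ with $\delta(G)\ge(\frac{k-1}{k}+\gamma)pn$ whose vertices are all $(s,\gamma)$-rich. Then $G$ contains every properly $k$-coloured $n$-vertex graph $H$ with $\Delta(H)\le\Delta$ and bandwidth at most $\beta^*n$ in which at least $C^*p^{-2}$ vertices have at most $s$ colours in their neighbourhood.
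\end{theorem}

Both results inherit their bound on $p$ from the sparse blow-up lemma~\cite{blowup}, as does the recent resilience version of the Sauer--Spencer theorem~\cite{ABKN}. It is the density at which any $\Delta$ vertices have a common neighbour, so that $H$ can be embedded one vertex at a time. For $\Delta=2$ the exponent is optimal. We find the optimal bound for every $\Delta\ge3$. Call a vertex of a properly coloured graph \emph{$s$-special} if it has at most $s$ colours in its neighbourhood or lies in no triangle.

\begin{theorem}[Main result]\label{thm:main}
Given $\gamma>0$, $\Delta\ge3$, $k\ge2$ and $1\le s\le\min\{k-1,\Delta\}$, there are $\beta^*,C^*>0$ such that for
\[p\ge C^*n^{-2/(\Delta+3)}\]
the following holds a.a.s. Let $G$ be a spanning subgraph of $G(n,p)$ with $\delta(G)\ge(\frac{k-1}{k}+\gamma)pn$ whose vertices are all $(s,\gamma)$-rich. Then $G$ contains every properly $k$-coloured $n$-vertex graph $H$ with $\Delta(H)\le\Delta$, bandwidth at most $\beta^*n$ and at least $C^*p^{-2}$ vertices that are $s$-special.
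\end{theorem}

This removes the logarithm from Theorem~\ref{thm:abest} when $\Delta=3$ and improves the exponent when $\Delta\ge4$. For $s=\min\{k-1,\Delta\}$ every vertex of $H$ is special, so larger values of $s$ would admit no further graphs $H$. For $s=1$ richness follows from the degree condition, so we also obtain the theorem of~\cite{ABET} in the new range. The bound on $p$ cannot be improved, even in that case.

\begin{theorem}\label{thm:lower}
Let $\Delta\ge3$, $k\ge\Delta+1$, $1\le s\le\Delta-1$, $0<\gamma<\min\{1/k,1/s!\}$ and $K\ge1$. If $\delta>0$ is a small enough constant and $p=\delta n^{-2/(\Delta+3)}$, then a.a.s.\ $G(n,p)$ has a spanning subgraph $G$ with $\delta(G)\ge(\frac{k-1}{k}+\gamma)pn$ in which all vertices are $(s,\gamma)$-rich, but $2Kp^{-2}$ vertices lie in no $K_{\Delta+1}$.
\end{theorem}

Such a graph $G$ does not contain the $n$-vertex graph made of $(1+o(1))Kp^{-2}$ isolated vertices and disjoint copies of $K_{\Delta+1}$. The construction is of the kind used by Nenadov and \v{S}kori\'c~\cite{NS} for clique tilings; what we add is that richness survives. For particular graphs $H$ smaller $p$ may suffice, see~\cite{FSST} for the square of a Hamilton cycle.

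Our proof rests on the container theorem of Campos and Cheng~\cite{CC}, which builds on work of Campos and Samotij~\cite{CS}. Two applications of it are closest to this paper. Campos, Dahia, Marciano and Mota~\cite{CDMM} find all graphs of maximum degree $\Delta$ on $\eps n$ vertices in one colour class of any colouring of $G(n,p)$, for $p\ge Cn^{-2/(\Delta+2)}$. There an adversary is present, but the graphs are far from spanning. Campos, Morris, Morris and Riordan~\cite{CMMR} show that $G(n,p)$ contains all spanning graphs of maximum degree $\Delta$ for $p\ge n^{-2/(\Delta+2)+\eps}$, with no adversary. By Theorem~\ref{thm:lower}, the exponent changes when both difficulties are present.

From~\cite{CMMR} we take the idea of applying containers to the parts of copies of $H$ that are missing from an auxiliary random graph, and of using that graph to cover exceptional vertices. The overall scheme of partitioning, pre-embedding, balancing and completing is that of~\cite{ABEST,ABET}. The main new work is to cover a prescribed vertex whose surroundings the adversary controls, at a density where this is only just possible.

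\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects tools. In Section~\ref{sec:lemmas} we reduce Theorem~\ref{thm:main} to an embedding problem in a partly dense graph with forbidden configurations, and state the main lemmas. Two of them are new: a pre-embedding lemma, proved in Section~\ref{sec:pre}, and a conflict-free blow-up lemma, proved in Section~\ref{sec:blowup}. Section~\ref{sec:main} puts them together. Section~\ref{sec:remarks} contains the proof of Theorem~\ref{thm:lower} and some open cases.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Delta\ge3$, $V=[n]$, $\Gamma=G(n,p)$ and
\[\omega=n^{1/(\Delta+3)},\qquad p_*=\omega^{-2}=n^{-2/(\Delta+3)}\ge n^{-1/3}.\]
We identify graphs on $V$ with their edge sets, and write $e_G(X,Y)$ for the number of $(x,y)\in X\times Y$ with $xy\in G$. The notation $a\ll b$ means that $a$ is small enough in terms of $b$, $\Delta$ and $k$, and $\tO$ hides powers of $\log n$. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $O(n^{-K})$ for every fixed $K$. We ignore rounding.

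\subsection{The sparse regularity method}
A pair $(X,Y)$ of disjoint sets is \emph{$(\eps,d,p)$-regular} in $G$ if $e_G(X',Y')\ge(d-\eps)p|X'||Y'|$ for all $X'\subset X$ and $Y'\subset Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. We omit $p$ when it equals $1$. In such a pair, subsets of relative size at least $\alpha$ form an $(\eps/\alpha,d,p)$-regular pair. Also, for each $Y'$ as above, fewer than $\eps|X|$ vertices of $X$ have fewer than $(d-\eps)p|Y'|$ neighbours in $Y'$.

The pair is \emph{$(\eps,p)$-fully-regular} if all the ratios $e_G(X',Y')/(p|X'||Y'|)$ are within $\eps$ of one number. We use this form of the sparse regularity lemma.

\begin{lemma}[{\cite[Lemma~29]{ABET}}]\label{lem:srl}
For all $\eps>0$ and $m$ there is $t_1$ with the following property. Let $V_1,\dots,V_m$ partition the vertices of a graph $G$, with $e(V_i)\le3p|V_i|^2$ and $e(V_i,V_j)\le2p|V_i||V_j|$ for $i\ne j$. Then, for some $t\le t_1$, we can remove fewer than $\eps|V_i|$ vertices from each $V_i$ and split the rest of $V_i$ into $t$ clusters with sizes differing by at most one, so that all but at most $\eps m^2t^2$ pairs of clusters are $(\eps,p)$-fully-regular.
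\end{lemma}

\subsection{Containers}
A set is \emph{independent} in a hypergraph if it contains no edge.

\begin{theorem}[{Campos and Cheng~\cite[Theorem~1.1]{CC}}]\label{thm:cc}
Let $\cH$ be a hypergraph on $N$ vertices whose edges have size at most $r$, and let $0<q<\delta<1/2$. There is a family of \emph{fingerprints} $S$, each of size at most $2^8\delta^{-1}qN\log N\log r$, and a \emph{container} $g(S)$ for each of them, such that every independent set $I$ satisfies $S\subset I\subset g(S)$ for some fingerprint $S$. Moreover, for this $S$ there is a family $\cF$ of non-empty sets with $\sum_{T\in\cF}q^{|T|}\le\delta q|g(S)|$ such that every edge of $\cH$ inside $g(S)$ contains a member of $\cF$.
\end{theorem}

\subsection{Concentration inequalities}
We use the inequalities of Chernoff and Janson in their usual forms~\cite{JLR}. By the former, for $p=\Omega(p_*)$ a.a.s.\ all degrees of $\Gamma$ are $(1+o(1))pn$ and
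\begin{equation}\label{eq:E}
e_\Gamma(X,Y)\le(1+o(1))p|X||Y|\quad\text{whenever }|X|,|Y|\ge\sqrt n.
\end{equation}
We assume this from now on.

Given weights $\nu\ge0$ on a set $\Omega$, put $\nu(I)=\prod_{o\in I}\nu(o)$. A random set $\Phi\subset\Omega$ is \emph{$\nu$-spread} if $\mathbb P(I\subset\Phi)\le\nu(I)$ for all $I$. For example, suppose that $\Omega$ is divided into groups, and that a process repeatedly names a new group and picks one of its elements, each $o$ with conditional probability at most $\nu(o)$. Then the set of picked elements is $\nu$-spread.

\begin{lemma}\label{lem:moment}
Let $\Phi$ be $\nu$-spread and $Z=\sum_iw_i\mathbf 1[I_i\subset\Phi]$, where $w_i\ge0$ and $|I_i|=O(1)$. If $\sum_iw_i\nu(I_i\setminus K)\le M$ for all $K\subset\Omega$ with $|K|\le\log^3n$, then $Z\le2M$ w.v.h.p.
\end{lemma}

\begin{proof}
Let $m=\log^2n$. Expanding $Z^m$ and summing over one index at a time gives $\mathbb EZ^m\le M^m$. Now apply Markov's inequality.
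\end{proof}

A \emph{pattern} is a pair $(F,A)$, where $F$ is a graph with $\Delta(F)\le\Delta$ and $A\subset V(F)$. A \emph{copy of it at $v$} in $G$ is an embedding $\psi$ of $F$ into $G-v$ with $\psi(A)\subset N_G(v)$. For $S\subset V(F)$ put
\[\mu_F(S)=n^{|S|}p^{e_F(S)+|S\cap A|},\qquad\bar\mu_F(S)=\min_{S'\supseteq S}\mu_F(S'),\qquad\mu_F=\mu_F(V(F)).\]
If $p=\Omega(p_*)$, the degree bound gives $\mu_F(S)=\Omega(\omega)$ for all non-empty $S$.

\begin{lemma}\label{lem:upper}
Fix a pattern $(F,A)$ and let $p=\Omega(p_*)$. W.v.h.p.\ the following hold in $\Gamma$ for all $v$ and all non-empty $S\subset V(F)$, with implied constants depending only on $F$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are $O(\mu_F)$ copies at $v$.
\item Each map $S\to V$ extends to $\tO(\mu_F/\bar\mu_F(S))$ copies at $v$.
\item There are $O(\mu_F^2/\bar\mu_F(S))$ pairs of copies at $v$ that agree on $S$.
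\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $N_\Gamma(v)$, of size at most $2pn$. If all edges inside a set $W$ are declared present, then the expected number of copies $\psi$ with $\psi^{-1}(W)=S'$ is $O(|W|^{|S'|}\mu_F/\mu_F(S'))$. We apply Lemma~\ref{lem:moment}, taking for $W$ the ends of the edges in $K$.

For (a), the term $S'=\emptyset$ gives $O(\mu_F)$ and the others give $\tO(\mu_F/\omega)$. For (b), add the image of $S$ to $W$; then only terms with $S'\supseteq S$ occur. For (c), choose one copy, add its image to $W$, and then choose the other. Pairs avoiding the original $W$ contribute $O(\mu_F\cdot\mu_F/\bar\mu_F(S))$. In the remaining pairs we may assume that the first copy meets $W$, so they contribute $\tO((\mu_F/\omega)\cdot\mu_F/\bar\mu_F(S))$.
\end{proof}

Consider the pattern $(K_s,V(K_s))$, where $np^{(s+3)/2}\ge1$. Here $\bar\mu_{K_s}$ equals $pn$ on a vertex and $p^3n^2$ on an edge. So (c) and the Cauchy--Schwarz inequality show that
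\begin{equation}\label{eq:removal}
\text{any $\delta pn$ vertices or $\delta p^3n^2$ edges hit only $O(\sqrt\delta\,\mu_{K_s})$ copies of $K_s$ in $N_\Gamma(v)$.}
\end{equation}

\section{Main technical result and main lemmas}\label{sec:lemmas}

A container will replace the sparse graph $G$ by a dense graph $D$, at the price of some forbidden subgraphs. We say that $D$ \emph{$\eta$-dominates} $G$ if
\[e_G(X,Y)\le2p\,e_D(X,Y)+\eta pn^2\quad\text{for all disjoint }X,Y\subset V.\]
If $\eta\ll\alpha,\eps,d$, then a pair of sets of size at least $\alpha n$ that is $(\eps,d,p)$-regular in $G$ is $(\eps,d/3)$-regular in $D$. We fix
\[c=\frac1{3\Delta^2(\Delta+3)}\qquad\text{and}\qquad q=p_*n^{-c}.\]

\begin{theorem}[Main technical result]\label{thm:tech}
Given $\gamma,\Delta,k,s$ as in Theorem~\ref{thm:main}, there are $\beta,\eta,C>0$ such that the following holds a.a.s.\ for $Cp_*\le p\le\eta$. Let $G\subset\Gamma$ and $H$ be as in Theorem~\ref{thm:main}, with $\beta$ and $C$ in place of $\beta^*$ and $C^*$. Let $D$ be a graph that $\eta$-dominates $G$, and let $\cC$ be a family of subsets of $E(K_n)$, each of size at least two, with $\sum_{T\in\cC}q^{|T|}\le qn^2$. Then $G\cup D$ contains a copy $H'$ of $H$ such that $H'\setminus G$ contains no member of $\cC$.
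\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\beta,\eta,C$ from Theorem~\ref{thm:tech} for $\gamma/2$. Choose $\theta\ll\eta$, and put $\beta^*=\beta$ and $C^*=C\theta^{-2}$. For graphs $H$ and $G_0$ on $V$ with $\Delta(H)\le\Delta$, let $\cH(H,G_0)$ be the hypergraph on $E(K_n)$ whose edges are the sets $H'\setminus G_0$, where $H'$ runs over the copies of $H$. Apply Theorem~\ref{thm:cc} to each of these hypergraphs with $q$ and $\delta=\eta/8$. All fingerprints have size $o(pn^2)$.

We claim that a.a.s.\ the following holds for all $H$, all $G_0\subset\Gamma$ with $e(G_0)\le\theta pn^2$, and all fingerprints $S\subset\Gamma$ of $\cH(H,G_0)$. The container $D^+=g(S)$ satisfies
\begin{equation}\label{eq:cont}
e_{\Gamma\cap D^+}(X,Y)\le2p\,e_{D^+}(X,Y)+\eta pn^2/4\quad\text{for all disjoint }X,Y.
\end{equation}
Indeed, conditioned on $G_0\cup S\subset\Gamma$, a given instance fails with probability at most $e^{-\eta pn^2/24}$. There are $n^{O(n)}$ choices of $H,X,Y$, and the sum of $p^{|G_0\cup S|}$ over all $G_0,S$ is at most
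\[\sum_{j\le2\theta pn^2}\binom{n^2}{j}(3p)^j=e^{O(\theta\log(1/\theta)pn^2)}.\]
The claim follows by a union bound.

Let $\Gamma_0$ keep each edge of $\Gamma$ with probability $\theta$, so that $\Gamma_0$ is distributed as $G(n,\theta p)$. By Markov's inequality, a.a.s.\ $\Gamma$ is such that $\Gamma_0$ satisfies the conclusion of Theorem~\ref{thm:tech} with probability at least $1/2$. Fix such a $\Gamma$ that also satisfies~\eqref{eq:cont} and Lemma~\ref{lem:upper} for $K_s$. Suppose that $G$ and $H$ are a counterexample, and put $G_0=G\cap\Gamma_0$.

By Chernoff's inequality, a.a.s.\ $e(G_0)\le\theta pn^2$, $\delta(G_0)\ge(\frac{k-1}k+\frac\gamma2)\theta pn$, and
\[e_{G_0}(X,Y)\le\theta e_G(X,Y)+\eta\theta pn^2/2\quad\text{for all disjoint }X,Y.\]
By Lemma~\ref{lem:upper}(c), only $O(\mu_{K_s}^2/\omega)$ pairs of copies of $K_s$ in any $N_G(v)$ intersect. So by Janson's inequality a.a.s.\ every vertex is $(s,\gamma/2)$-rich in $G_0$ with respect to the density $\theta p$. Fix $\Gamma_0$ with all these properties.

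As $H\not\subset G$, the set $G$ is independent in $\cH(H,G_0)$. Let $D^+\supseteq G$ and $\cF$ be given by Theorem~\ref{thm:cc}. Obtain $D$ from $D^+$ by deleting the at most $\eta n^2/8$ singletons of $\cF$, and let $\cC$ consist of the other members of $\cF$. By~\eqref{eq:cont}, the graph $D$ $\eta$-dominates $G_0$ with respect to $\theta p$. Theorem~\ref{thm:tech} now gives an edge $H'\setminus G_0$ of $\cH(H,G_0)$ inside $D^+$ that contains no member of $\cF$, a contradiction.
\end{proof}

To prove Theorem~\ref{thm:tech} we partition $G$ and $H$ using two lemmas from~\cite{ABET}, of which we state only the parts we need. The sets $\{i\}\times[k]$ are the \emph{rows} of $[r]\times[k]$. The \emph{backbone} $B_r^k$ is the graph on $[r]\times[k]$ that joins $(i,j)$ and $(i',j')$ when $j\ne j'$ and $|i-i'|\le1$.

\begin{lemma}[{Lemma for $G$~\cite[Lemma~24]{ABET}}]\label{lem:G}
For all $\gamma>0$, $k\ge2$ and $r_0$ there is $d>0$ such that for each $0<\eps<1/(2k)$ there are $r_1$ and $C$ for which the following holds a.a.s.\ if $p\ge C(\log n/n)^{1/2}$. For each spanning $G\subset\Gamma$ with $\delta(G)\ge(\frac{k-1}k+\gamma)pn$ there are an $r$ with $r_0\le kr\le r_1$, a graph $R\supseteq B_r^k$ on $[r]\times[k]$ with $\delta(R)>(k-1)r$, a set $V_0$ with $|V_0|\le Cp^{-2}$, and a partition $(V_a)_{a\in V(R)}$ of $V\setminus V_0$ such that:
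\begin{enumerate}[label=\textup{(G\arabic*)}]
\item $\frac n{4kr}\le|V_a|\le\frac{4n}{kr}$, and sizes within a row differ by at most one;
\item $(V_a,V_b)$ is $(\eps,d,p)$-regular in $G$ for $ab\in R$, and if $a\ne b$ share a row then each vertex of $V_a$ has at least $(d-\eps)p|V_b|$ $G$-neighbours in $V_b$;
\item for $v\notin V_0$ and $ab\in R$ we have $|N_\Gamma(v)\cap V_a|=(1\pm\eps)p|V_a|$, and $(N_\Gamma(v)\cap V_a,N_\Gamma(v)\cap V_b)$ is $(\eps,d,p)$-regular in $G$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{Lemma for $H$~\cite[Lemma~25]{ABET}}]\label{lem:H}
Let $\xi\le1/(kr)$ and $\beta\le10^{-10}\xi^2/(\Delta k^4r)$. Let $H$ be an $n$-vertex graph with $\Delta(H)\le\Delta$, a proper $k$-colouring $\sigma$ and an ordering of bandwidth at most $\beta n$. Let $R\supseteq B_r^k$ be a graph on $[r]\times[k]$ in which each row has a common neighbour. Let integers $m_a\in[\frac n{10kr},\frac{10n}{kr}]$, for $a\in V(R)$, sum to $n$ and differ by at most one within rows. Then there is a homomorphism $f\colon H\to R$ such that:
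\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $|f^{-1}(a)|=m_a\pm\xi n$ for all $a$;
\item for all but at most $\xi n$ vertices $x$, all vertices within distance two of $x$ are mapped to the row of $f(x)$;
\item $f(x)=(1,\sigma(x))$ for the first $\sqrt\beta n$ vertices $x$.
\end{enumerate}
\end{lemma}

A few vertices behave badly in $D$ or in $\cC$. We cover each of them by a ball of $H$, whose inner part goes to $G$ and whose outer part goes to $D$. Put
\[\ell_0=2\Delta k,\qquad\ell_1=\ell_0+2\Delta,\qquad\ell_2=\ell_1+k^2,\qquad K_0=2\Delta^{\ell_2+1}.\]
For $x\in V(H)$, let $F_x$ be the graph on $\{y:1\le\dist(x,y)\le\ell_2\}$ formed by the edges of $H-x$ that have both ends within distance $\ell_1$ of $x$. Let $\partial_x$ be the set of vertices at distance $\ell_2+1$ from $x$. Together, $x$, $F_x$ and $\partial_x$ have at most $K_0$ vertices.

\begin{lemma}[Pre-embedding lemma]\label{lem:pre}
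For all $\Delta,k,\gamma,d$ there are $\eps,\zeta>0$ such that for each $\alpha>0$ there are $\eta,\xi,C>0$ for which the following holds a.a.s.\ if $Cp_*\le p\le\eta$.

Let $G\subset\Gamma$ have $\delta(G)\ge(\frac{k-1}k+\gamma)pn$ and be $\eta$-dominated by $D$. Let $V_1,\dots,V_k$ be pairwise $(\eps,d,p)$-regular in $G$, with $\alpha n\le|V_j|\le\gamma n/(10k)$. Let $H$ have $\Delta(H)\le\Delta$ and a proper $k$-colouring $\sigma$. Let $1\le s\le\min\{k-1,\Delta\}$, let $x\in V(H)$ be $s$-special, and let $v$ be $(s,\gamma)$-rich in $G$.

Then there is a set $A$ with $N_H(x)\subset A\subset\{y:1\le\dist(x,y)<\ell_0\}$ that has the following property. For each $U\subset V$ with $|U|\le\eta n$ and $|U\cap N_G(v)|\le\eta pn$, there are at least $\xi\mu_{F_x}$ copies $\psi$ of $(F_x,A)$ at $v$ in $G$ which avoid $U$ and satisfy:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $\psi$ maps the edges of $H[V(F_x)]$ that are not in $F_x$ to $D$;
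\item for each $y\in\partial_x$, the set $\psi(N_H(y)\cap V(F_x))$ has at least $\zeta|V_{\sigma(y)}|$ common $D$-neighbours in $V_{\sigma(y)}$.
\end{enumerate}
\end{lemma}

The rest of $H$ is embedded into $D$. A \emph{conflict} is a non-empty set $I\subset V(H)\times V(D)$. Its \emph{weight} is $\nu_0^{|I|}$, where $\nu_0=n^{-1}\log^2n$. A family of conflicts is \emph{$(c',L)$-light} if its members of size greater than $L$ have total weight at most $n^{-c'}$, and so do its members of size at most $L$ that involve any given vertex of $H$ or $D$. The next lemma extends the blow-up lemma~\cite{KSS}. A non-spanning statement of a similar kind is~\cite[Proposition~3.2]{CDMM}.

\begin{lemma}[Conflict-free blow-up lemma]\label{lem:blowup}
For all $\Delta,k,d,\zeta$ there is $\eps>0$ such that the following holds for all $\alpha,c',L>0$ and large $n$. Let $R$ be a graph on $[r]\times[k]$ whose rows are cliques. Let $D$ and $H$ have at most $n$ vertices, with $\Delta(H)\le\Delta$. Let them have partitions $(V_a)$ and $(W_a)$, where $|V_a|=|W_a|\ge\alpha n$ and sizes within a row differ by a factor of at most two. Suppose that:
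\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $(V_a,V_b)$ is $(\eps,d)$-regular for $ab\in R$, and if $a\ne b$ share a row then each vertex of $V_a$ has at least $d|V_b|$ neighbours in $V_b$;
\item each edge of $H$ joins $W_a$ and $W_b$ for some $ab\in R$;
\item each $x\in W_a$ has a set $I_x\subset V_a$ with $|I_x|\ge\zeta|V_a|$, and all but at most $\eps|V_a|$ of these vertices are \emph{unrestricted}, meaning that $I_x=V_a$;
\item for at least half of the $x\in W_a$, all vertices within distance two of $x$ are unrestricted and belong to the row of $a$.
\end{enumerate}
Then for each $(c',L)$-light family $\cA$ there is an embedding $\phi$ of $H$ into $D$, with $\phi(x)\in I_x$ for all $x$, such that $\{(x,\phi(x)):x\in V(H)\}$ contains no member of $\cA$.
\end{lemma}

\section{Proof of the pre-embedding lemma}\label{sec:pre}

We first prove a counting lemma for patterns. It applies only if the dense parts of $F$ do not lie too much inside $A$. We then show that $A$ can be chosen in this way.

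For a set $S$ of vertices in a graph of maximum degree at most $\Delta$, put
\[g(S)=(\Delta+1)|S|-2e(S).\]
This function is submodular, and $g(S)\ge\max\{|S|,\,|S|(\Delta+2-|S|)\}$. Call $S$ a \emph{spot} if $|S|\ge2$ and $g(S)<2\Delta$. A spot has between $\Delta+1$ and $2\Delta-1$ vertices. It is connected, since every non-empty set has $g\ge\Delta+1$.

A pattern $(F,A)$, with $B=V(F)\setminus A$, is \emph{admissible} if every spot $S$ and every vertex $b$ satisfy
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $g(S)+2e\big((S\cap B)\setminus\{b\}\big)\ge2\Delta$, and
\item $g(S)+2|S\cap B|\ge2\Delta+4$.
\end{enumerate}

\subsection{A rooted counting lemma}
The next lemma is a version of the K\L R conjecture in which the parts have two different orders of magnitude. We make the edges sparse one at a time, as Nenadov~\cite{Nen} does, and approximate extension counts by sampling, in the spirit of Conlon and Gowers~\cite{CG}. The difficulty is that $N_\Gamma(v)$ spans too few edges to pay for a union bound over the rest of the graph. We overcome this by sampling different parts at different rates. Write $n_y=pn$ for $y\in A$ and $n_y=n$ for $y\in B$.

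\begin{lemma}\label{lem:count}
Let $(F,A)$ be admissible, and let $F'\subset F$ contain all edges that meet $A$. For each $d>0$ there are $\eps,\xi>0$ such that for each $\alpha>0$ there is $C$ for which the following holds w.v.h.p.\ for all $v$, if $p\ge Cp_*$.

Let $(U_y)_{y\in V(F)}$ be disjoint subsets of $V\setminus\{v\}$ with $|U_y|\ge\alpha n_y$, where $U_y\subset N_\Gamma(v)$ for $y\in A$. For $yz\in E(F)$, let $G_{yz}$ be a bipartite graph on $(U_y,U_z)$ which is an $(\eps,d,p)$-regular subgraph of $\Gamma$ if $yz\in F'$, and is $(\eps,d)$-regular otherwise. Then at least $\xi p^{e(F')}\prod_y|U_y|$ maps $\psi$ satisfy $\psi(y)\in U_y$ for all $y$ and $\psi(y)\psi(z)\in G_{yz}$ for all $yz\in E(F)$.
\end{lemma}

\begin{proof}
List the edges of $F'$, starting with those inside $A$ and ending with those inside $B$. Let $F_i$ be the spanning subgraph of $F$ formed by the first $i$ of them. We prove the statement with $F_i$ in place of $F'$, by induction on $i$. For $i=0$ it is the usual greedy count in dense regular pairs.

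Let $e=ab$ be the $i$th edge, where $b\in B$ unless $e\subset A$. Let $\eps_0,\xi_0$ be given by the case $i-1$ for density $d/4$, and put $\eps=\min\{\eps_0,d/4\}$ and $\xi=d\eps_0^2\xi_0/32$. Given $\alpha$, choose $1/C\ll\tau,\delta\ll\alpha,\eps,\xi,1/v(F)$. Fix $v$, condition on $N_\Gamma(v)$, and put $M=pn_an_b$.

\emph{The sample.} Put $\pi_a=\pi_b=1$. Define $\pi_y$ for $y\notin e$, and a graph $F^*$ with $F_i\subset F^*\subset F$, by this table.
\[
\begin{array}{l|c|c|l}
&\pi_y\ (y\in A)&\pi_y\ (y\in B)&\text{edges of }F^*\\\hline
a,b\in A&\tau&\tau p^2&\text{those inside }A\\
a\in A,\ b\in B&\tau&\tau p&\text{those meeting }A\cup\{b\}\\
a,b\in B&\tau&\tau&\text{all}
\end{array}
\]
The \emph{sample} consists of an independent copy $\Gamma'$ of $G(n,p)$ and independent $\pi_y$-random subsets $X_y$ of $N_\Gamma(v)$ (for $y\in A$) or of $V\setminus\{v\}$ (for $y\in B$).

The rates have two properties. First, inspection of the table gives
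\begin{equation}\label{eq:bits}
\pi_yn_y\cdot\pi_zn_z\cdot p^{\mathbf 1[yz\in F^*]}\le\tau M\quad\text{for all edges }yz\ne e\text{ of }F.
\end{equation}
Second, with $\pi(S)=p^{e_{F^*}(S)-e_{F_i}(S)}\prod_{y\in S}\pi_y$, we have
\begin{equation}\label{eq:enough}
\pi(S)\mu_{F_i}(S)\ge\tau^{v(F)}CM\quad\text{for all }S\supsetneq e.
\end{equation}
To see this, use $n\ge Cp^{-(\Delta+3)/2}$. It shows that the left-hand side is at least $(\tau C)^{|S|-2}p^{-E/2}M$, where in the three cases $E$ equals
\[g(S\cap A)-2\Delta+(\Delta-1)|S\cap B|,\qquad g(S)+2e\big((S\cap B)\setminus\{b\}\big)-2\Delta,\qquad g(S)+2|S\cap B|-2\Delta-4,\]
with $g$ and $e(\cdot)$ computed in $F$. Each of these is non-negative, by admissibility for spots and by the definition of a spot for other sets.

Given sets $U_y$ and graphs $G_{yz}$ as in the statement, a \emph{partial copy} is a map $\psi$ satisfying all the conditions except the one for $e$. It \emph{survives} if $\psi(y)\in X_y$ for all $y$ and $\psi$ maps $F^*\setminus F_i$ into $\Gamma'$. This has probability $\pi(V(F))$. Put $Q=p^{i-1}\prod_{y\notin e}|U_y|$. For $(u,w)\in U_a\times U_b$, let $Qh(u,w)$ be the number of partial copies with $\psi(a)=u$ and $\psi(b)=w$, and let $\pi(V(F))Q\hat h(u,w)$ be the number of these that survive. Thus $\mathbb E\hat h=h$. Define
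\[Z=\{(u,w)\in U_a\times U_b:\hat h(u,w)\le\xi_0/2\}.\]

\emph{The estimate $\hat h$ is accurate.} Consider two partial copies that agree exactly on $S\supseteq e$. Their survival indicators, divided by $\pi(V(F))$, have covariance $1/\pi(S)-1$, which vanishes for $S=e$. Partial copies are copies of $(F_{i-1},A)$ at $v$ in $\Gamma$, and those with $uw\in\Gamma$ are copies of $(F_i,A)$. For $J\in\{F_{i-1},F_i\}$ we have $Q\ge\alpha^{v(F)}\mu_J/\mu_J(e)$. Since $\pi$ is decreasing, \eqref{eq:enough} gives $\pi(S)\bar\mu_J(S)\ge\tau^{v(F)}C\mu_J(e)$ for $S\supsetneq e$. So by Lemma~\ref{lem:upper}(c), the sum of the variances of $\hat h(u,w)$, over all pairs if $J=F_{i-1}$ and over edges of $\Gamma$ if $J=F_i$, is at most
\[Q^{-2}\sum_{S\supsetneq e}O\Big(\frac{\mu_J^2}{\pi(S)\bar\mu_J(S)}\Big)=O\Big(\frac{\mu_J(e)}{\alpha^{2v(F)}\tau^{v(F)}C}\Big).\]
Hence, for each choice of the $U_y$ and $G_{yz}$, with probability at least $0.9$ the sample satisfies
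\begin{equation}\label{eq:L2}
\sum_{u,w}(h-\hat h)^2\le\delta|U_a||U_b|\qquad\text{and}\qquad\sum_{uw\in\Gamma}(h-\hat h)^2\le\delta p|U_a||U_b|.
\end{equation}

\emph{There are few possible sets $Z$.} Reveal the sample, and reveal $\Gamma$ on $X_y\times X_z$ for all $yz\in F_{i-1}$. For an edge $yz\ne e$ of $F$, let $P_{yz}$ be the intersection of $X_y\times X_z$ with $\Gamma$ if $yz\in F_{i-1}$, with $\Gamma'$ if $yz\in F^*\setminus F_i$, and with $K_n$ otherwise. By~\eqref{eq:bits}, w.v.h.p.\ $\sum|P_{yz}|=O(\tau M)$ and $\sum|X_y|=O(n_b)=o(M)$.

The set $Z$ is determined by $Q$ and the sets $U_y\cap X_y$ and $G_{yz}\cap P_{yz}$. So there are only $e^{O(\tau M)}$ possible triples $(Z,X,Y)$ with $X\subset U_a$ and $Y\subset U_b$. Only $O(\tau M)$ edges of $\Gamma$ have been revealed. By Chernoff's inequality and a union bound, w.v.h.p.\ all such triples with $|X|\ge\eps_0|U_a|$ and $|Y|\ge\eps_0|U_b|$ satisfy
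\begin{equation}\label{eq:Z}
|Z\cap(X\times Y)|\le\tfrac d4|X||Y|\quad\Longrightarrow\quad|\Gamma\cap Z\cap(X\times Y)|\le\tfrac d2p|X||Y|.
\end{equation}
By Markov's inequality, w.v.h.p.\ $\Gamma$ is such that this holds with probability at least $0.9$ over the sample.

\emph{Conclusion.} Fix such a $\Gamma$, then the $U_y$ and $G_{yz}$, and then a sample satisfying~\eqref{eq:L2} and~\eqref{eq:Z}. We have $\sum_Zh\le(\xi_0/2+\sqrt\delta)|U_a||U_b|<\xi_0|U_a||U_b|$. So the induction hypothesis, applied with $Z$ in place of $G_e$, shows that $Z$ is not $(\eps_0,d/4)$-regular. Let $X,Y$ witness this.

By~\eqref{eq:Z} and the regularity of $G_e$, at least $\frac d4\eps_0^2p|U_a||U_b|$ edges of $G_e$ lie outside $Z$. By~\eqref{eq:L2}, at least half of them have $h\ge\xi_0/4$. Hence $\sum_{uw\in G_e}h(u,w)\ge\xi p|U_a||U_b|$, as required.
\end{proof}

\subsection{Assigning vertices to clusters}
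As in~\cite{ABEST}, we leave $N_G(v)$ one colour at a time. This may put a whole spot into $A$, so we then move more than half of the interior of each spot out again.

\begin{lemma}\label{lem:assign}
Let $R$ be a graph and let $\cZ\subset V(R)$ carry a measure of total mass $k$. Suppose that, for each vertex of $R$, the vertices of $\cZ$ not adjacent to it (possibly including itself) have mass less than $1$. Let $W_1,\dots,W_s$ be a clique in $R-\cZ$, where $1\le s\le k-1$. Let $H$ have $\Delta(H)\le\Delta$ and a proper $k$-colouring $\sigma$, and suppose that $\sigma(N(x))\subset[s]$ or that $x$ lies in no triangle.

Then there are a clique $Z_1,\dots,Z_k$ in $\cZ$ and a homomorphism $f$ from $H-x$ to $R[\cZ\cup\{W_1,\dots,W_s\}]$ with the following properties. We have $f(y)=Z_{\sigma(y)}$ whenever $\dist(x,y)\ge\ell_0$. The set $A=f^{-1}(\{W_1,\dots,W_s\})$ contains $N(x)$, and $(H-x,A)$ is admissible.
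\end{lemma}

\begin{proof}
Any $k$ vertices of $R$ have a common neighbour in $\cZ$. Choose spots of $H-x$ one after another for as long as possible, each minimising $g$ among the spots disjoint from the earlier ones. Call them \emph{cores}.

For a core $S$, write $|S|=\Delta+h$, and let $I$ be the set of vertices with $\Delta$ neighbours in $S$. These have no other neighbours in $H$. Since
\begin{equation}\label{eq:def}
\sum_{y\in S}(\Delta-\deg_S(y))=g(S)-|S|\le\Delta-1-h,
\end{equation}
we have $|I|\ge2h+1\ge3$. We shall construct $f$ so that, in each core, $T=I\setminus A$ and $\theta=2|T|-|I|$ satisfy
\begin{equation}\label{eq:surplus}
\theta\ge1,\quad\text{and}\quad\theta\ge2\text{ if $I$ contains an independent set of size $h$.}
\end{equation}

\emph{Construction.} If $x$ lies in no triangle, extend $W_1$ to a clique $W_1,Z_1,\dots,Z_k$. Map $N(x)$ to $W_1$ and every other $y$ to $Z_{\sigma(y)}$. Then $T=I$ in every core, and~\eqref{eq:surplus} holds.

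Otherwise, extend the given clique to $K^0=(W_1,\dots,W_s,Z_{s+1},\dots,Z_k)$. For $i=1,\dots,s$, obtain the clique $K^i$ from $K^{i-1}$ by replacing $W_i$ with a vertex $Z_i\in\cZ$. Contract each core of $H-x$ to a point. Let $\lambda(y)$ be the distance of $y$ from $N(x)$ in the resulting graph, or $s$ if that is smaller. Map $y$ to the entry $\sigma(y)$ of $K^{\lambda(y)}$. This is a homomorphism, because consecutive cliques differ in just one entry. Also $\lambda(y)=s$ whenever $\dist(x,y)\ge\ell_0$.

Now consider a core $S$ with $\lambda<s$, mapped to the clique $K=(K_1,\dots,K_k)$. We change $f$ only on $I$. Call a colour $i$ \emph{pinned} if $K_i\notin\cZ$ and $i$ occurs on $S\setminus I$. For each unpinned colour $i$ with $K_i\notin\cZ$ in turn, replace $K_i$ by a common neighbour in $\cZ$ of the other entries, and remap the vertices of colour $i$ in $S$ accordingly. Let $w_0$ be the number of vertices of $I$ with unpinned colours; they are now all mapped to $\cZ$. Order the pinned colours so that their numbers of vertices in $I$ are $w_1\ge w_2\ge\cdots$, with $w_1=0$ if there are none.

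Let $Q$ be a maximal clique among the common neighbours of $K$ in $\cZ$. Go through the pinned colours in order. Whenever possible, \emph{serve} colour $i$ by choosing a vertex of $\cZ$ adjacent to all of $Q$, to all $K_{i'}$ with $i'\ne i$, and to all earlier serving vertices.

Suppose that $b$ of the first $j$ pinned colours are served. Give weight $1$ to their $b$ serving vertices, and to $K_i$ for each of the other $j-b$ colours $i$. Give weight $2$ to the remaining entries of $K$ and to the vertices of $Q$. Each $Z\in\cZ$ is non-adjacent to vertices of total weight at least $2$. Indeed, otherwise $Z$ is adjacent to all of $Q$, so by maximality it misses some $K_i$. This $K_i$ has weight $1$ and is the only weighted vertex that $Z$ misses, so $Z$ could have served $i$. Integrating over $\cZ$ gives
\[2k<j+2(k-j+b)+2|Q|,\qquad\text{that is,}\qquad b+|Q|>j/2.\]

Use the vertices of $Q$ to serve the first $|Q|$ unserved colours, or all of them if there are fewer. For each served colour, remap its vertices in $I$ to the serving vertex. The map is still a homomorphism. For each $j$, more than half of the first $j$ pinned colours are now served, so summation by parts gives $\theta\ge w_0+w_1$.

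If $w_1=0$, then $\theta=|I|\ge3$; the same holds for cores with $\lambda=s$. If $I$ contains an independent set of size $h$, then each of its vertices is adjacent to all the remaining $\Delta$ vertices of $S$. Its colour is then unpinned, so $w_0\ge1$. This proves~\eqref{eq:surplus}.

\emph{Admissibility.} Given any spot, let $S'$ be a spot inside it which minimises $g$, and subject to this is smallest. It suffices to check (A1) and (A2) for $S'$.

We first show that $S'$ lies in a core. Deleting a vertex $y$ from a set changes $g$ by $2\deg(y)-\Delta-1$. So $S'$ induces minimum degree greater than $(\Delta+1)/2$, and each core induces minimum degree at least $(\Delta+1)/2$. Let $S$ be the first core meeting $S'$. A vertex of $S\cap S'$ has a neighbour in $S\cap S'$, so $|S\cap S'|\ge2$. The choice of $S$ gives $g(S\cup S')\ge g(S)$, and hence $g(S\cap S')\le g(S')$ by submodularity. The choice of $S'$ now forces $S'\subset S$.

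Let $Y=S\setminus S'$, so that $|Y|\le h-1$. By~\eqref{eq:def}, each vertex of $Y$ has at least $h+1$ neighbours in $S$, and hence at least three in $S'$. Therefore $g(S')\ge|S'|+|S'\setminus I|+3|Y|$. Also $2|T\cap S'|\ge|I\cap S'|+\theta-|Y|$. Adding these,
\begin{equation}\label{eq:star}
g(S')+2|T\cap S'|\ge2\Delta+2h+\theta.
\end{equation}
By~\eqref{eq:surplus} we have $\theta\ge2$ when $h=1$, so (A2) follows.

For (A1), put $T'=(T\cap S')\setminus\{b\}$, $t=|T'|$ and $\delta=2\Delta-g(S')\ge1$. We need $2e(T')\ge\delta$. By~\eqref{eq:star} we have $\delta\le2(t-h)+2-\theta$. A vertex of $I$ misses only $h-1$ other vertices of $S$, so $2e(T')\ge t(t-h)$. There are three cases.
\begin{itemize}
\item If $\theta\ge2$, then $t>h$ and $t(t-h)\ge2(t-h)\ge\delta$.
\item If $\theta=1$ and $t>h$, then $h\ge2$ and $t(t-h)\ge3(t-h)\ge\delta$.
\item If $\theta=1$ and $t\le h$, then $t=h$ and $\delta=1$, and $T'$ spans an edge by~\eqref{eq:surplus}.\qedhere
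\end{itemize}
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Lemma~\ref{lem:pre}]
Choose $\eps'\ll d',1/m\ll\gamma,d$. Let $t_1$ be given by Lemma~\ref{lem:srl} for $2m+k$ parts and parameter $\frac12(\eps'/(2m+k))^2$. Choose $\eps,\zeta\ll1/t_1,\eps'$, and given $\alpha$ choose $\eta,\xi,1/C\ll\alpha,\eps,\zeta$. Assume that Lemmas~\ref{lem:upper} and~\ref{lem:count} hold for the finitely many patterns on at most $K_0$ vertices. If $x$ has at most $s$ colours in its neighbourhood, rename the colours and the sets $V_j$ so that these colours lie in $[s]$.

Partition $V$ into $m$ equal parts of $N_G(v)$, the $k$ sets $V_j\setminus N_G(v)$, and $m$ equal parts of the remainder. Apply Lemma~\ref{lem:srl}, and discard the at most $\eps't$ clusters that lie in more than $\eps't$ irregular pairs. Let $R$ be the graph on the remaining clusters whose edges are the $(\eps',d',p)$-regular pairs. Let $\cZ$ be the set of clusters in the remainder, with measure proportional to size.

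Consider the edges of $G$ at a cluster $X$. At most $\gamma n/4$ vertices lie outside $\bigcup\cZ$. The clusters of $\cZ$ that equal $X$ or form an irregular pair with it contain at most $4n/m$ vertices. The other non-neighbours of $X$ in $\cZ$ receive at most $2d'p|X|n$ edges from $X$. By~\eqref{eq:E} and the minimum degree of $G$, the neighbours of $X$ in $\cZ$ therefore cover more than $\frac{k-1}kn$ vertices. So $R$ and $\cZ$ are as in Lemma~\ref{lem:assign}.

There is a clique $W_1,\dots,W_s$ of clusters inside $N_G(v)$. This is clear for $s=1$. For $s\ge2$, by~\eqref{eq:E} only $O(\eps'+d'+1/m)p^3n^2$ edges of $G[N_G(v)]$ fail to lie in a pair of $R$. By~\eqref{eq:removal} and richness, some copy of $K_s$ uses none of them. Let $f$, $A$ and $Z_1,\dots,Z_k$ be given by Lemma~\ref{lem:assign}.

Pick a cluster $Y_j\subset V_j$ for each $j$. As $|Y_j|\ge|V_j|/(3t_1)$, these clusters form a clique in $R$. We pass from $(Z_1,\dots,Z_k)$ to $(Y_1,\dots,Y_k)$ as in~\cite{ABEST}. For $j=1,\dots,k$ in turn, first replace each entry $i>j$ by a common neighbour in $\cZ$ of $Y_j$ and the other $k-1$ entries, and then replace entry $j$ by $Y_j$. Repeating the last clique as necessary, we obtain cliques $L^0,\dots,L^{k^2+1}$, where consecutive cliques differ in at most one entry. Redefine $f(y)$ to be the entry $\sigma(y)$ of $L^i$ when $\dist(x,y)=\ell_1+i$. Then $f$ is a homomorphism on $F^+=H[V(F_x)\cup\partial_x]$, the pattern $(F^+,A)$ is admissible, and $f(y)=Y_{\sigma(y)}$ for $y\in\partial_x$.

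Given $U$, choose disjoint sets $U_y\subset f(y)\setminus(U\cup\{v\})$ of size $|f(y)|/(2K_0)$, for $y\in V(F^+)$. The pairs corresponding to edges of $F_x$ are $(2K_0\eps',d',p)$-regular in $G$. The pairs corresponding to the other edges of $F^+$ have linear size, so they are $(2K_0\eps',d'/3)$-regular in $D$. Lemma~\ref{lem:count} gives at least
\[\xi_0p^{e(F_x)}\prod_{y\in V(F^+)}|U_y|\]
maps, where $\xi_0>0$ does not depend on $\alpha$. Their restrictions to $V(F_x)$ satisfy (P1).

The vertices within distance $\ell_1$ of $x$ are not mapped to any $Y_j$, and the other vertices are isolated in $F_x$. So by Lemma~\ref{lem:upper}(a) there are at most $K_1p^{e(F_x)}\prod_{y\in V(F_x)}|U_y|$ possible restrictions, where $K_1$ depends on $m$ and $t_1$ but not on $\alpha$. A restriction violating (P2) has at most $6K_0t_1\zeta\prod_{y\in\partial_x}|U_y|$ extensions. By the choice of $\zeta$, such restrictions account for at most half of our maps. The other maps have at least $\frac12\xi_0p^{e(F_x)}\prod_{y\in V(F_x)}|U_y|\ge\xi\mu_{F_x}$ distinct restrictions.
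\end{proof}

\section{Proof of the conflict-free blow-up lemma}\label{sec:blowup}

The following lemma lets a random greedy process avoid conflicts. We shall use it again in Section~\ref{sec:main}.

\begin{lemma}\label{lem:safe}
Fix $c',L>0$. Let $\Omega$ be a finite set with weights $\nu$ and at most $3n$ distinguished subsets, called \emph{lines}. Let $\cA$ be a family of non-empty subsets of $\Omega$ of size at most $L$, such that the members meeting any one line have total weight at most $n^{-c'}$.

Then we can declare some subsets of $\Omega$ \emph{safe} so that $\emptyset$ is safe, no safe set contains a member of $\cA$, and the following holds for every $\nu$-spread random set $\Phi$. W.v.h.p., for each safe $\Phi'\subset\Phi$ and each line $\ell$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the sets $I\setminus\Phi'$, for $I\in\cA$, that meet $\ell$ have total weight at most $n^{-c'/4}$;
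\item the $o\in\ell$ for which $\Phi'\cup\{o\}$ is unsafe have total weight at most $n^{-c'/(4L)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau_i=n^{-c'+ic'/(2L)}$ and $W(J)=\sum_{J\subset I\in\cA}\nu(I\setminus J)$. Call $J$ \emph{heavy} if $1\le|J|\le L$ and $W(J)>\tau_{|J|}$. Call a set \emph{safe} if it has no heavy subset. Members of $\cA$ are heavy.

Let $w_\ell(J)$ be the part of the sum $W(J)$ in which $I\setminus J$ meets $\ell$. For $0\le i<L$, let $Z_{\ell,i}$ be the sum of $w_\ell(J)$ over the safe $i$-sets $J\subset\Phi$. If $|K|\le\log^3n$, then grouping the safe $i$-sets by $J_0=J\cap K$ gives
\[\sum_Jw_\ell(J)\nu(J\setminus K)\le2^L\Big(n^{-c'}+\sum_{J_0}W(J_0)\Big)=\tO(\tau_i),\]
where $J_0$ runs over the non-empty safe subsets of $K$ of size at most $i$. By Lemma~\ref{lem:moment}, w.v.h.p.\ $Z_{\ell,i}=\tO(\tau_i)$ for all $\ell$ and $i$.

The sum in (a) is at most $\sum_iZ_{\ell,i}=\tO(n^{-c'/2})$. For each $o$ in (b) there is $J\subset\Phi'$ such that $J\cup\{o\}$ is heavy. Since $\sum_{o\in\ell\setminus J}\nu(o)W(J\cup\{o\})\le Lw_\ell(J)$, the weight in (b) is at most $L\sum_iZ_{\ell,i}/\tau_{i+1}=\tO(n^{-c'/(2L)})$.
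\end{proof}

We now run a random greedy algorithm with buffer vertices and a reserve, modelled on those of~\cite{KSS,blowup}.

\begin{proof}[Proof of Lemma~\ref{lem:blowup}]
Choose $\eps\ll\rho\ll\vartheta\ll d,\zeta$, and put $\delta=\zeta(d/2)^\Delta\vartheta/8$. Apply Lemma~\ref{lem:safe} to the conflicts of size at most $L$. Here all pairs have weight $\nu_0$, and each vertex defines the line of pairs that contain it.

Among the vertices in (B4), greedily choose \emph{buffer} sets $P_a\subset W_a$ of size $2\vartheta|V_a|$, with all buffer vertices at distance at least four from each other. This is possible because two such vertices within distance three belong to the same row. Choose \emph{reserves} $Z_a\subset V_a$ of size $\vartheta|V_a|$ such that $|Y\cap Z_a|\ge\vartheta|Y|-o(n)$ whenever $Y$ is the common neighbourhood of at most $\Delta$ vertices in some $I_x\subset V_a$. Random sets have this property.

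\emph{The greedy phase.} We embed the non-buffer vertices one by one, starting with the neighbourhoods of the buffer vertices, one neighbourhood after another. Let $\Phi$ be the set of pairs $(x,\phi(x))$ chosen so far. For an unembedded vertex $y$ with $j(y)$ embedded neighbours, let $C(y)$ be the common neighbourhood of their images in $I_y$. We keep $\Phi$ safe and maintain
\begin{equation}\label{eq:inv}
|C(y)|\ge(d/2)^{j(y)}|I_y|.
\end{equation}

The \emph{pool} of the next vertex $x\in W_a$ is the set of unused vertices of $C(x)\setminus Z_a$, if there are at least $2\delta|V_a|$ of these. Otherwise $x$ is \emph{diverted}, and its pool is the set of unused vertices of $C(x)\cap Z_a$. We abort if the pool has fewer than $2\delta|V_a|$ vertices, or if more than $\eps|V_a|$ images would make $\Phi$ unsafe.

By regularity, at most $\Delta\eps|V_a|$ images violate~\eqref{eq:inv}. So if we do not abort, at least $\delta|V_a|$ vertices in the pool preserve both requirements, and we choose $\phi(x)$ uniformly among them. Thus $\Phi$ is $\nu_0$-spread. By Lemma~\ref{lem:safe}(b), a.a.s.\ we never abort for the second reason.

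Let $Y\subset V_a$ have size at least $\rho|V_a|$. An unrestricted $x\in W_a$ \emph{fails for $Y$} if $|C(x)\cap Y|<(d/2)^{j(x)}|Y|$ at some time. Embedding a neighbour of $x$ causes the first such failure with conditional probability at most $\eps/\delta$. Any $\rho|V_a|$ vertices include $\rho|V_a|/\Delta^2$ with disjoint neighbourhoods, so they all fail with probability at most $(\Delta\eps/\delta)^{\rho|V_a|/\Delta^2}$. A union bound over at most $4^{|V_a|}$ choices shows that a.a.s.
\begin{equation}\label{eq:fail}
\text{for all such $a$ and $Y$, fewer than $\rho|V_a|$ vertices fail for $Y$.}
\end{equation}

Let $Y$ be the set of vertices of $V_a\setminus Z_a$ that are unused when the phase ends or aborts. Then $|Y|\ge\vartheta|V_a|$, and every unrestricted diverted vertex of $W_a$ fails for $Y$. So at most $2\rho|V_a|$ vertices of $Z_a$ are used. By~\eqref{eq:inv} and the choice of $Z_a$, each $C(x)\cap Z_a$ always has at least $2\delta|V_a|$ unused vertices. Hence a.a.s.\ we do not abort.

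Next fix $u\in V_a$ and $x\in P_a$. When we start to embed $N_H(x)$, each $y\in N_H(x)\cap W_b$ has $C(y)=V_b$, so $|C(y)\cap N_D(u)|\ge d|V_b|$. While we embed $N_H(x)$, at most $(4k\Delta+1)\vartheta|V_b|$ vertices of $V_b$ are used or reserved. Call the step embedding $y$ \emph{successful} if $\phi(y)\in N_D(u)$ and each later $y'\in N_H(x)\cap W_{b'}$ retains $|C(y')\cap N_D(u)|\ge d(d/2)^{j(y')}|V_{b'}|$. If the earlier steps were successful, then $y$ is not diverted, and by regularity its step succeeds with probability at least $(d/2)^\Delta$, unless we abort.

So, whatever happened before, $u$ ends up in $C(x)$ with probability at least $(d/2)^{\Delta^2}$, unless we abort. By Chernoff's inequality, a.a.s.\ each $u\in V_a$ lies in $C(x)$ for at least $(d/2)^{\Delta^2}\vartheta|V_a|$ vertices $x\in P_a$.

\emph{The matching phase.} Let $Q_a$ be the set of unused vertices of $V_a$, so that $|Q_a|=|P_a|$. Join $x\in P_a$ to $u\in Q_a$ if $u\in C(x)$. This bipartite graph has minimum degree at least $\delta'|V_a|$, where $\delta'=\min\{2\delta,(d/2)^{\Delta^2}\vartheta\}$.

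Let $P'\subset P_a$ and $Q'\subset Q_a$ satisfy $|P'|+|Q'|=|P_a|+1$, and put $i=\min\{|P'|,|Q'|\}$. There are $\Omega(in)$ edges between $P'$ and $Q'$. This follows from the minimum degree if $i\le\delta'|V_a|/2$, and from~\eqref{eq:fail} otherwise. Let $\Lambda$ keep each edge of these bipartite graphs with probability $\nu_0$. There are $n^{O(i)}$ choices of $(P',Q')$ for each $i$, so a.a.s.\ $\Lambda$ has $\Omega(i\log^2n)$ edges between each such pair. The set $\Phi\cup\Lambda$ is $\nu_0$-spread, so a.a.s.\ it contains no conflict of size greater than $L$.

Call $I\setminus\Phi$ a \emph{residue} if $I\in\cA$ and $|I|\le L$. Residues are non-empty, since $\Phi$ is safe. Let $J=\lceil8/c'\rceil$. By Lemma~\ref{lem:safe}(a), the probability that $\Lambda$ contains $J$ disjoint residues involving a given vertex is at most $n^{-c'J/4}\le n^{-2}$. So a.a.s.\ this happens at no vertex.

Take a maximal family of disjoint residues in $\Lambda$ and delete all their pairs. No residue remains, and each vertex loses at most $JL$ edges. Every pair $(P',Q')$ as above therefore still spans an edge. By Hall's theorem, what is left of $\Lambda$ matches each $P_a$ to $Q_a$. These matchings complete the embedding.
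\end{proof}

\section{Proof of the main technical result}\label{sec:main}

We cover a small set $X$ of bad vertices by randomly chosen balls, taking care that the forbidden subgraphs leave a light family of conflicts. We then correct the cluster sizes and apply Lemma~\ref{lem:blowup}.

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Let $s'=\min\{k-1,\Delta\}$, so that every vertex of $H$ is $s'$-special. We first show that most vertices are rich for $s'$. Apply Lemma~\ref{lem:G} with $r_0=1$ and $\eps\ll d$. For $v\in V_a$, by (G2) and (G3) the $G$-neighbourhoods of $v$ in the other clusters of its row have size $\Omega(pn)$ and are pairwise $(3\eps/d,d,p)$-regular. The pattern $(K_{s'},V(K_{s'}))$ has no spots. So Lemma~\ref{lem:count} gives constants $\gamma',C_1>0$ such that all but $C_1p^{-2}$ vertices are $(s',\gamma')$-rich. Call these vertices \emph{ordinary}. Decreasing $\gamma$, we may assume that $\gamma\le\gamma'$.

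We now fix the constants for a second application of Lemma~\ref{lem:G}. Let $d$ be given by that lemma for $r_0=40k/\gamma$. Let $\eps_1,\zeta$ be given by Lemma~\ref{lem:pre}, and let $\eps_2$ be given by Lemma~\ref{lem:blowup} for $d/4$ and $\zeta/2$. Choose $\eps\ll\eps_1,\eps_2,d,\zeta$, and let $r_1$ be given by Lemma~\ref{lem:G}. Let $\eta_1,\xi_1$ be given by Lemma~\ref{lem:pre} for $\alpha=1/(4r_1)$. Finally choose
\[1/C\ll\eta\ll\beta\ll\xi\ll\eps,\,1/r_1,\,\eta_1,\,\xi_1,\,1/C_1.\]
Let $R$, $V_0$ and $(V_a)$ be given by Lemma~\ref{lem:G}. For $ab\in R$, the pair $(V_a,V_b)$ is $(\eps,d/3)$-regular in $D$. We view each $T\in\cC$ as a graph without isolated vertices.

\emph{Bad vertices and their roots.} Let $X$ consist of
\begin{itemize}
\item the vertices of $V_0$;
\item the vertices of any $V_a$ with fewer than $\frac d3|V_b|$ $D$-neighbours in some other cluster $V_b$ of the same row;
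\item the vertices $u$ with $\sum_{T\in\cC:\,u\in V(T)}(qn^{-c})^{|T|}>qn^{1-c}$.
\end{itemize}
By (G2) and domination, each pair $(a,b)$ contributes at most $16r_1\eta n/d$ vertices of the second kind. The sums in the third condition add up to at most $4n^{-2c}qn^2$, so there are at most $4n^{1-c}$ vertices of the third kind. Hence $|X|\le\sqrt\eta\,n$.

Some interval of length $\beta n$ in the ordering of $H$ contains $\beta Cp^{-2}/2$ vertices that are $s$-special. Reorder the vertices by their distance, in the ordering, from the middle of this interval. The interval then comes first, and the bandwidth is at most $3\beta n$. In this interval greedily choose \emph{roots} $x_v$, for $v\in X$, at distance at least $2\ell_2+4$ from each other in $H$. We start with the non-ordinary vertices $v$ and give them $s$-special roots.

Let $\sigma$ be the colouring of $H$. Apply Lemma~\ref{lem:H} with $\xi$, $3\beta$ and $m_a=|V_a|+|V_0|/(kr)$, suitably rounded, to obtain $f$. By (H3), $f(y)=(1,\sigma(y))$ for all $y$ within distance $\ell_2+1$ of a root. For $v\in X$, apply Lemma~\ref{lem:pre} to $v$, $x_v$ and the clusters of the first row, using $s'$ if $v$ is ordinary and $s$ otherwise. Denote the resulting pattern by $(F_v,A_v)$.

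\emph{Conflicts.} Let $\Omega$ consist of two kinds of elements. A \emph{ball option} is a pair $(v,\psi)$, where $v\in X$ and $\psi$ is a copy of $(F_v,A_v)$ at $v$ in $\Gamma$; it has weight $(\log n)/\mu_{F_v}$. A \emph{vertex option} is a pair $(y,u)\in V(H)\times(V\setminus X)$; it has weight $\nu_0$. Each $v\in X$ defines the line of its ball options. Each $y\in V(H)$ and each $u\in V\setminus X$ defines the line of vertex options containing it.

A \emph{witness} for $T\in\cC$ consists of an embedding $\iota$ of $T$ into $H$ and a set $X'\subset X$ with two properties. First, $\iota(T)$ meets $F_v$ for each $v\in X'$. Second, no edge of $\iota(T)$ joins two \emph{inner} vertices, meaning vertices within distance $\ell_1$ of some $x_v$ with $v\in X'$. A \emph{conflict} of this witness is a subset of $\Omega$ consisting of
\begin{itemize}
\item one ball option $(v,\psi)$ for each $v\in X'$, with $\psi$ agreeing with $\iota^{-1}$ on the vertices of $\iota(T)$ in $F_v$, and
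\item the vertex options $(y,\iota^{-1}(y))$ for all other vertices $y$ of $\iota(T)$.
\end{itemize}

\begin{claim}\label{cl:load}
Let $T\in\cC$ have $t$ edges and let $y\in V(H)$. The conflicts of the witnesses for $T$ with $y\in V(\iota(T))$ have total weight at most $n^{-2}q^{t-1}n^{-ct}$.
\end{claim}

\begin{proof}
Fix a witness, and put $T'=\iota(T)$ and $A=\bigcup_{v\in X'}A_v$. Note that $T'$ avoids $A$. For $v\in X'$, let $S_v$ attain the minimum in $\bar\mu_{F_v}(V(T')\cap V(F_v))$. Let $T^*$ be the union of $T'$ and the graphs $F_v[S_v]$. This union is edge-disjoint. Let $S=V(T^*)$. By Lemma~\ref{lem:upper}(b) and $p\ge p_*$, the conflicts of this witness have total weight at most
\[(\log n)^{O(t)}p_*^t\,\omega^{-E},\qquad\text{where}\quad E=\sum_{z\in S}\big(\Delta+3-\deg_{T^*}(z)-2\cdot\mathbf 1[z\in A]\big).\]
Every summand is at least $1$, and at least $3$ if $z\notin A$. We shall show that the total over all relevant witnesses is at most
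\begin{equation}\label{eq:goal}
(\log n)^{O(t)}p_*^t\,\omega^{-2\Delta-4-t/\Delta^2}=(\log n)^{O(t)}n^{-2}p_*^{t-1}n^{-3ct},
\end{equation}
which implies the claim. Let $T$ have $j$ components, of orders $m_1,\dots,m_j$, and put $m=\sum_i(m_i-1)\ge t/\Delta$.

Suppose that $m\ge\Delta+1$. The $i$th component of $T'$ contains a vertex that is not inner, and this vertex has degree at most $m_i-1$ in $T^*$. So this component contributes at least $\Delta+3+2(m_i-1)$ to $E$, and
\[E\ge(\Delta+3)j+2m\ge(\Delta+3)(j-1)+2\Delta+4+t/\Delta.\]
There are at most $e^{O(t)}n^{j-1}$ relevant witnesses, and $n=\omega^{\Delta+3}$, so~\eqref{eq:goal} follows.

Now suppose that $m\le\Delta$, so that $t\le\Delta^2$. Group the components of $T'$ into as many \emph{blocks} as possible, subject to components that meet the same $F_v$, for $v\in X'$, being in the same block. Blocks have bounded diameter in $H$, so $O(n^{j'-1})$ relevant witnesses have $j'$ blocks.

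The blocks split $S$ into sets $S_1,\dots,S_{j'}$, and $S_i$ contributes at least $g(S_i)+2|S_i\setminus A|$ to $E$, with $g$ computed in $H$. If $S_i$ is not a spot, this is at least $2\Delta+4$, and at least $2\Delta+6$ if the block has two or more edges. If $S_i$ is a spot, then it is connected, has fewer than $2\Delta$ vertices and contains a vertex that is not inner. It therefore avoids $A$ and contributes at least $3|S_i|\ge2\Delta+6$. Since $t\ge2$, in all cases $E\ge(\Delta+3)(j'-1)+2\Delta+5$. Again~\eqref{eq:goal} follows.
\end{proof}

Sum Claim~\ref{cl:load} over $T\in\cC$. The conflicts meeting the line of a vertex of $H$, or of a vertex of $X$, have total weight $O(n^{-2c})$. Those meeting the line of $u\in V\setminus X$ have total weight at most
\[\sum_{T:\,u\in V(T)}n^{-1}q^{|T|-1}n^{-c|T|}\le n^{-c},\]
by the definition of $X$. A conflict coming from $T$ has size at most $2|T|$. So the conflicts of size greater than $L=4/c$ have total weight at most $n^{-1}$. Apply Lemma~\ref{lem:safe} to the conflicts of size at most $L$.

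\emph{Covering $X$.} We build a safe set $\Phi$ of ball options. Let $U$ be the set of vertices of $V$ used so far. While $X\not\subset U$, pick $v\in X\setminus U$ with the most $\Gamma$-neighbours in $U$, as in~\cite{ABET}. Choose $\psi$ uniformly among the copies given by Lemma~\ref{lem:pre} for which $\Phi\cup\{(v,\psi)\}$ is safe, aborting if there are fewer than $\xi_1\mu_{F_v}/2$ of them. Embed $x_v$ to $v$ and $F_v$ by $\psi$, and add $(v,\psi)$ to $\Phi$.

We check that Lemma~\ref{lem:pre} applies at each step. We always have $|U|\le K_0|X|\le\eta_1n/8$. Suppose that the chosen vertex $v$ had more than $\eta_1pn$ neighbours in $U$. Then in each of the previous $\eta_1pn/(2K_0)$ steps $v$ had at least $\eta_1pn/2$ used neighbours, and hence so did the vertex chosen in that step. This gives more than $\sqrt n$ vertices with at least $\eta_1pn/2$ neighbours in $U$, contradicting~\eqref{eq:E}.

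The set $\Phi$ is spread with respect to our weights. By Lemma~\ref{lem:safe}(b), a.a.s.\ only $o(\mu_{F_v})$ options are unsafe at any step, so we do not abort.

Let $\cA$ consist of the sets $I\setminus\Phi$, where $I$ is a conflict whose ball options all lie in $\Phi$. Those with $|I|\le L$ are non-empty and are controlled by Lemma~\ref{lem:safe}(a). Those with $|I|>L$ have expected total weight at most $n^{-1}$. So a.a.s.\ their total weight is at most $n^{-1/2}$, and in particular none of them is empty. We fix an outcome with these properties. Then $\cA$ is $(c/5,L)$-light.

\emph{Balancing.} Let $H^-$ be the unembedded part of $H$, and put $W_a=f^{-1}(a)\cap V(H^-)$. The sets $V_a\setminus U$ partition $V\setminus U$, and $|V_a\setminus U|=|W_a|\pm2\xi n$.

Write $a\to b$ if $a$ is adjacent in $R$ to all members of the row of $b$ other than $b$. The backbone gives $(i,j)\to(i\pm1,j)$. Since $\delta(R)>(k-1)r$, each $a$ is adjacent to a whole row, and so sends arcs to all its members. This digraph is therefore strongly connected.

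If $a\to b$, then all but $k\eps|V_a|$ vertices of $V_a$ have at least $(d/3-\eps)|V_{b'}|$ $D$-neighbours in $V_{b'}$ for every $b'\ne b$ in the row of $b$. We allow such vertices to move from cluster $a$ to cluster $b$. As long as some cluster is too large, take a directed path from it to a cluster that is too small, and move one new vertex along each arc. After at most $2\xi r_1^2n$ moves we obtain a partition $(V'_a)$ of $V\setminus U$ with $|V'_a|=|W_a|$ and $|V'_a\triangle V_a|\le\eps|V_a|$. Since $X\subset U$, it satisfies (B1) in $D$ with parameters $\eps_2$ and $d/4$.

\emph{Completing the embedding.} For $y\in V(H^-)$, let $I_y$ be the common $D$-neighbourhood in $V'_{f(y)}$ of the images of the embedded neighbours of $y$. By (P2) we have $|I_y|\ge\frac\zeta2|V'_{f(y)}|$, and at most $K_0|X|$ vertices are restricted. This gives (B3), while (B2) holds for $f$ and (B4) follows from (H2). Lemma~\ref{lem:blowup} embeds $H^-$ into $D-U$ avoiding $\cA$. Together with the balls, this gives an embedding $\phi$ of $H$ into $G\cup D$.

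Suppose that $\phi(H)\setminus G$ contains some $T\in\cC$. Let $\iota$ be the restriction of $\phi^{-1}$ to $T$. Let $X'$ be the set of those $v$ chosen in the covering stage for which $F_v$ meets $\iota(T)$. All edges within distance $\ell_1$ of a used root are mapped to $G$, so $(\iota,X')$ is a witness. The embedding $\phi$ realises one of its conflicts $I$. Then $I\setminus\Phi$ is a member of $\cA$ contained in the embedding of $H^-$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Optimality of Theorem~\ref{thm:main}}
At density $p_*$, the number of copies of $K_{\Delta+1}$ through a vertex has the same order as the number of edges in its neighbourhood. Below this density, the cliques become cheaper to destroy than the triangles.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\kappa=(np^{(\Delta+3)/2})^{\Delta-2}$. This is a constant that tends to $0$ with $\delta$, and $n^\Delta p^{\binom{\Delta+1}2}=\kappa p^3n^2$. Fix a set $X$ of $2Kp^{-2}$ vertices. Obtain $G$ from $\Gamma$ by deleting each edge $yz$ that lies in a copy $Q$ of $K_{\Delta+1}$ together with some $x\in X\setminus\{y,z\}$. Then no vertex of $X$ lies in a copy of $K_{\Delta+1}$ in $G$.

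Fix a vertex $u$. The expected number of pairs $(x,Q)$ with $u\in Q-x$ is $O(K\kappa pn)$. The expected number of triples $(x,Q,yz)$ as above with $y,z\in N_\Gamma(u)$ is $O(K\kappa p^3n^2)$ for $u\notin Q$, and $O(\kappa p^3n^2)$ for $u=x$.

In each of these three counts, consider a non-empty set of the vertices other than $u$, of which $j$ are different from $x$. Up to a constant factor, the expected number of ways to place this set is at least $p^{-1}(np^{(j+3)/2})^j$ with $j\le\Delta-1$, or at least $(np^{(j+1)/2})^j$ with $1\le j\le\Delta$. Both quantities are at least a positive power of $n$. So, exactly as in Lemma~\ref{lem:upper}(a), the three bounds hold w.v.h.p.

Hence a.a.s., for every $u$, we delete $O(K\kappa pn)$ edges at $u$ and $O(K\kappa p^3n^2)$ edges inside $N_\Gamma(u)$. By Janson's inequality, $N_\Gamma(u)$ contains at least $(1-o(1))p^{\binom s2}(pn)^s/s!$ copies of $K_s$. Since $s\le\Delta-1$, by~\eqref{eq:removal} we lose only an $O(\sqrt{K\kappa})$ fraction of them. For small $\delta$, the graph $G$ therefore has the required minimum degree and richness.
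\end{proof}

\subsection{Other values of the parameters}
Theorems~\ref{thm:main} and~\ref{thm:lower} determine the order of the best bound on $p$ when $\Delta\ge3$, $k\ge\Delta+1$ and $s\le\Delta-1$. In particular, they determine the best bound that depends on $\Delta$ alone. We do not claim that Theorem~\ref{thm:main} is sharp for every pair $(k,s)$. For bipartite $H$, or for $s=\Delta$, a slightly smaller $p$ may suffice, and it would be interesting to find the correct exponents. For $\Delta=2$ we do not improve Theorem~\ref{thm:abest}; there only the logarithmic factor is in question.

\begin{thebibliography}{99}

\bibitem{ABEST} P.~Allen, J.~B\"ottcher, J.~Ehrenm\"uller, J.~Schnitzer and A.~Taraz, \emph{A spanning bandwidth theorem in random graphs}, arXiv:1911.03958.

\bibitem{ABET} P.~Allen, J.~B\"ottcher, J.~Ehrenm\"uller and A.~Taraz, \emph{The bandwidth theorem in sparse graphs}, Adv. Comb. (2020); arXiv:1612.00661. Lemma numbers are as quoted in~\cite{ABEST}.

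\bibitem{blowup} P.~Allen, J.~B\"ottcher, H.~H\`an, Y.~Kohayakawa and Y.~Person, \emph{Blow-up lemmas for sparse graphs}, arXiv:1612.00622.

\bibitem{ABKN} P.~Allen, J.~B\"ottcher, Y.~Kohayakawa and M.~Neve, \emph{Local resilience for containment of bounded degree spanning subgraphs}, arXiv:2609.14834.

\bibitem{BST} J.~B\"ottcher, M.~Schacht and A.~Taraz, \emph{Proof of the bandwidth conjecture of Bollob\'as and Koml\'os}, Math. Ann. 343 (2009), 175--205.

\bibitem{CC} M.~Campos and X.~Cheng, \emph{Containers meets Park--Pham}, arXiv:2612.07914.

\bibitem{CDMM} M.~Campos, G.~Dahia, J.~P.~Marciano and G.~O.~Mota, \emph{Size-Ramsey for bounded-degree graphs via containers}, arXiv:2612.15401.

\bibitem{CMMR} M.~Campos, P.~Morris, R.~Morris and O.~Riordan, \emph{Universality in random graphs via containers}, arXiv:2612.11595.

\bibitem{CS} M.~Campos and W.~Samotij, \emph{Towards an optimal hypergraph container lemma}, preprint, 2024.

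\bibitem{CG} D.~Conlon and W.~T.~Gowers, \emph{Combinatorial theorems in sparse random sets}, Ann. of Math. 184 (2016), 367--454.

\bibitem{FSST} M.~Fischer, N.~\v{S}kori\'c, A.~Steger and M.~Truji\'c, \emph{Triangle resilience of the square of a Hamilton cycle in random graphs}, J. Combin. Theory Ser. B 152 (2022), 171--220.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random graphs}, Wiley, 2000.

\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, \emph{Blow-up lemma}, Combinatorica 17 (1997), 109--123.

\bibitem{LS} C.~Lee and B.~Sudakov, \emph{Dirac's theorem for random graphs}, Random Structures Algorithms 41 (2012), 293--305.

\bibitem{Nen} R.~Nenadov, \emph{A new proof of the K\L R conjecture}, arXiv:2108.05687.

\bibitem{NS} R.~Nenadov and N.~\v{S}kori\'c, \emph{On Koml\'os' tiling theorem in random graphs}, arXiv:1611.09466.

\end{thebibliography}

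\end{document}
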